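\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Elementary proofs of generic universality of Taylor series in Hardy and Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beise and M\"uller showed that the Taylor series of a generic function in a Hardy or Bergman space is universal on suitable subsets of the unit circle. We give short proofs of their three main universality theorems, at full strength and without duality arguments. Two of them are obtained from functions of the form $1-e^{-h}$, and the third from Cauchy's formula on an annular sector. The same formula shows that the Taylor shift is mixing on a class of Bergman spaces. For general Carath\'eodory domains the original mixing theorem needs an additional hypothesis, as we show by an example.
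\end{abstract}

\section{Introduction and main results}

Let $\DD$ be the unit disc, $\T$ its boundary and $m$ the normalized arc length measure on $\T$. If $f$ is holomorphic near $0$, then $s_nf$ stands for its Taylor polynomial of degree $n$. If $f\in L^1(\T)$, it stands for the $n$-th symmetric Fourier sum. Throughout, $1\le p<\infty$. We write $H^p$ for the Hardy space of $\DD$, regarded as the closure of the polynomials in $L^p(\T)$. For a bounded domain $\om$, the Bergman space $A^p(\om)$ consists of the holomorphic functions that are $p$-integrable with respect to area measure $\lambda_2$, and $A^p:=A^p(\DD)$. The space $H(\om)$ of all holomorphic functions carries the topology of locally uniform convergence, and $C(E)$ carries the uniform norm.

In \cite{BM}, Beise and M\"uller determined how wildly the sums $s_nf$ behave on $\T$ for generic $f$ in these spaces. Our purpose is to prove their main results by simpler means. (Statements and numbers quoted from \cite{BM} refer to the arXiv version.) We begin with Theorem 1.1 of that paper.

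\begin{thm}\label{Hardy}
Let $E\subset\T$ be closed with $m(E)=0$, let $\Lambda\subset\N_0$ be infinite, and let $X=H^p$ or $X=L^p(\T)$. For comeagre many $f\in X$, every $g\in C(E)$ is the uniform limit on $E$ of a subsequence of $(s_nf)_{n\in\Lambda}$.
\end{thm}

The proof in \cite{BM} rests on simultaneous approximation in $X$ and $C(E)$, which for $H^p$ goes back to Havin (see \cite{Kh}). It is obtained there from the Hahn--Banach theorem, Cauchy transforms and the F.~and M.~Riesz theorem. We write down the approximating functions instead, in the manner of Fatou's construction of peak functions (see \cite[Chapter 6]{Ho}).

In the Bergman space one has universality in the sense of Menshov \cite[Theorem 1.3]{BM}.

\begin{thm}\label{Bergman}
For comeagre many $f\in A^p$, every measurable $g:\T\to\C$ is the almost everywhere limit of a subsequence of $(s_nf)$.
\end{thm}

The original proof uses deep theorems of Khrushchev \cite{Kh} on sets violating Carleson's condition. A shorter route to results of this type is to take a polynomial from the theorem of Runge or Mergelyan and to compose it with an inner function. It is followed by Bayart \cite{Ba}, Limani \cite{Li} and Charpentier, Espoullier and Zarouf \cite{CEZ1,CEZ2}. We borrow the idea of composition, with the inner function $z^n$, but replace the polynomial by an explicit function. As a result, Weierstrass' theorem is the only approximation theorem needed, apart from the density of the polynomials in the spaces themselves. Theorems \ref{Hardy} and \ref{Bergman} are proved in Section \ref{sec2}.

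\medskip

We turn to other domains. A bounded simply connected domain $\om$ is a Carath\'eodory domain if $\partial\om$ is also the boundary of the unbounded component of $\C\setminus\overline\om$. If $0\in\om$, the Taylor shift $Tf(z):=(f(z)-f(0))/z$ is a bounded operator on $A^p(\om)$, and
\begin{equation}\label{iterates}
f=s_{n-1}f+z^n\,T^nf\qquad(n\in\N).
\end{equation}
It is called mixing (topologically transitive) if, for any non-empty open sets $U$ and $O$, the set $T^n(U)$ meets $O$ for all large $n$ (for some $n$). By a \emph{sector} we mean a set
\[
V=\{\rho e^{it}: r\le\rho\le R,\ \alpha\le t\le\beta\},
\]
where $0<r\le1$, $r<R$ and $0<\beta-\alpha<2\pi$. Its \emph{inner edge} is the arc on which $\rho=r$.

\begin{thm}\label{shift}
Let $\om$ be a Carath\'eodory domain containing $0$.
\begin{enumerate}
\item[(i)] If $\C\setminus\overline\om$ is connected and $\om$ is disjoint from some sector, then $T$ is mixing on $A^p(\om)$. This applies whenever $\om$ is a Jordan domain and $\T\setminus\om$ contains an arc, and whenever $\C\setminus\overline\om$ is connected and $\DD\not\subset\om$.
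\item[(ii)] If $\T\setminus\om$ contains an arc, and if $U\subset A^p(\om)$ and $O\subset H(\om)$ are non-empty and open, then $T^n(U)$ meets $O$ for all large $n$.
\end{enumerate}
\end{thm}

Theorem 1.4 of \cite{BM} asserts more than (i), namely mixing as soon as $\C\setminus\overline\om$ is connected and $\T\setminus\om$ contains an arc. We do not prove that assertion, because it is false.

\begin{proposition}\label{counter}
There is a Carath\'eodory domain $\om\supset\DD$ such that $\C\setminus\overline\om$ is connected and $\T\setminus\om$ contains an arc, but $T$ is not topologically transitive on any $A^p(\om)$.
\end{proposition}

The proof of \cite[Lemma 3.3]{BM} uses that the dilates $\alpha^{-1}\Gamma$ of an arc $\Gamma\subset\T$ avoid $\overline\om$ for all $\alpha\in\DD$ near some other arc. Such dilates sweep out a sector, so (i) covers the situation treated there. In the introduction of \cite{MT} the result is quoted for Jordan domains, where it is correct. In that paper M\"uller and Thelen also prove mixing for further domains, which we do not consider. Both papers obtain the density of certain Cauchy integrals by a duality argument. We obtain it directly from Cauchy's formula.

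The application to boundary behaviour \cite[Theorem 1.7]{BM} remains valid, even under weaker hypotheses. Recall that a closed set $E\subset\T$ is a Dirichlet set if $z^n\to1$ uniformly on $E$ along some sequence of integers $n\to\infty$.

\begin{thm}\label{Dirichlet}
Let $\om$ be a Carath\'eodory domain containing $0$ such that $\T\setminus\om$ contains an arc, and let $E\subset\T\cap\om$ be a Dirichlet set. For comeagre many $f\in A^p(\om)$, every $h\in C(E)$ is the uniform limit on $E$ of a subsequence of $(s_nf)$.
\end{thm}

The last three statements are proved in Section \ref{sec3}.

\section{Proofs of Theorems \ref{Hardy} and \ref{Bergman}}\label{sec2}

Genericity will always come from the following form of the Universality Criterion \cite[Theorem 1]{GE}.

\begin{lemma}\label{Baire}
Let $X$ be a Banach space, $Y$ a separable metric space, $\Lambda\subset\N_0$ infinite, and $L_n:X\to Y$ continuous for $n\in\Lambda$. Suppose that, for any non-empty open sets $U\subset X$ and $O\subset Y$, the set $L_n(U)$ meets $O$ for all large $n\in\Lambda$. Then, for comeagre many $f\in X$, every element of $Y$ is the limit of a subsequence of $(L_nf)_{n\in\Lambda}$.
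\end{lemma}

\begin{proof}
Let $(O_j)$ be a countable base of non-empty open sets in $Y$. The sets $\bigcup_{n\in\Lambda,\,n\ge k}L_n^{-1}(O_j)$, for $j,k\in\N$, are open and dense. Every $f$ in their intersection has the stated property.
\end{proof}

Let $L^0(\T)$ be the space of measurable functions modulo null functions, with the metric
\[
d(g,h):=\int_\T\min(1,|g-h|)\,dm
\]
of convergence in measure. In $L^0(\T)$, as in $C(E)$, sums and products are continuous and the trigonometric polynomials are dense. The next lemma reduces everything to approximating the constants $0$ and $1$. Reductions of this kind are standard (cf.\ \cite{CEZ1}).

\begin{lemma}\label{zeroone}
Let $X$ be $H^p$, $L^p(\T)$ or $A^p$, and let $Y$ be $L^0(\T)$ or $C(E)$ with $E\subset\T$ closed. Suppose that there are functions $Q_k$, each holomorphic near $\overline\DD$, with
\[
Q_k\to0\ \text{ in }X\qquad\text{and}\qquad Q_k\to1\ \text{ in }Y.
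\]
Then the maps $s_n:X\to Y$ satisfy the hypothesis of Lemma \ref{Baire} for every infinite $\Lambda$.
\end{lemma}

\begin{proof}
Replacing each $Q_k$ by a long Taylor section, we may assume that it is a polynomial. The mean value property gives $Q_k(0)\to0$, so the polynomials $(Q_k-Q_k(0))/z$ tend to $1/z$ in $Y$. The closure of the polynomials in $Y$ is thus an algebra containing $z$ and $1/z$, and hence equals $Y$.

Given $U$ and $O$, choose polynomials $f\in U$ and $g\in O$, where $f$ is trigonometric if $X=L^p(\T)$. Then
\[
P_k:=f+Q_k\,(g-f)
\]
tends to $f$ in $X$ and to $g$ in $Y$. Fix $k$ with $P_k\in U$ and $P_k\in O$. For all large $n$ we have $s_nP_k=P_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Hardy}]
We may assume $E\ne\emptyset$. Let $k\in\N$. The non-negative continuous functions $k\,(1-\dist(z,E)/2)^j$ on $\T$ equal $k$ on $E$, and their integrals tend to $k\,m(E)=0$ as $j\to\infty$. Approximating one of them uniformly from above, we find a real trigonometric polynomial $u$ with
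\[
u\ge0\ \text{ on }\T,\qquad u\ge k\ \text{ on }E,\qquad \hat u(0)<1/k.
\]
The polynomial $h:=\hat u(0)+2\sum_{\nu\ge1}\hat u(\nu)z^\nu$ has real part $u$ on $\T$. Put
\[
Q_k:=1-e^{-h}.
\]
On $E$ we have $|1-Q_k|\le e^{-k}$, so $Q_k\to1$ in $C(E)$. On $\T$ we have $|1-Q_k|\le1$, that is, $|Q_k|^2\le2\re Q_k$. Therefore
\[
\int_\T|Q_k|^2\,dm\le2\,Q_k(0)=2(1-e^{-\hat u(0)})\le2/k.
\]
Since $|Q_k|\le2$ on $\T$, it follows that $Q_k\to0$ in $L^p(\T)$. Now apply Lemmas \ref{zeroone} and \ref{Baire}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bergman}]
For $k\in\N$ and $0<r<1$, the function
\[
q(z):=1-\exp\Big(\frac{kz}{1-rz}\Big)
\]
is holomorphic near $\overline\DD$ and vanishes at $0$. On $\T\setminus\{1\}$ we have $\re\big(z/(1-z)\big)=-1/2$, so $|1-q|\to e^{-k/2}$ there as $r\to1$. By dominated convergence we can fix $r$ with $d(q,1)<2e^{-k/2}$.

The functions $q(z^n)$ are uniformly bounded in $\DD$ and tend to $0$ pointwise there. Hence $Q_k(z):=q(z^n)$ has $A^p$-norm less than $1/k$ if $n$ is large enough. Since $z\mapsto z^n$ preserves $m$, we also have $d(Q_k,1)=d(q,1)<2e^{-k/2}$.

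By Lemmas \ref{zeroone} and \ref{Baire}, for comeagre many $f\in A^p$ every measurable $g$ is the limit in measure of a subsequence of $(s_nf)$. A further subsequence converges to $g$ almost everywhere.
\end{proof}

\section{Proofs of Theorems \ref{shift} and \ref{Dirichlet}}\label{sec3}

We use two classical approximation theorems.
\begin{itemize}
\item \emph{Runge.} Let $K\subset\C$ be compact with connected complement, and let $w\notin K$ be a point of the extended plane $\C_\infty$. Every function holomorphic near $K$ is a uniform limit on $K$ of rational functions with no pole other than $w$.
\item \emph{Farrell--Markushevich} (see \cite[Chapter 18, \S1]{Con}). If $\om$ is a Carath\'eodory domain, the polynomials are dense in $A^p(\om)$.
\end{itemize}

Let $V$ be a sector with positively oriented boundary. Let $\Gamma$ be its inner edge and $\sigma$ the arc formed by the other three edges. For $\gamma\in\{\Gamma,\sigma\}$ and $u\in C(\gamma)$ put
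\[
C_\gamma u(z):=\frac1{2\pi i}\int_\gamma\frac{u(\zeta)}{\zeta-z}\,d\zeta,\qquad
W(z):=\frac1{2\pi}\int_{\partial V}\frac{|d\zeta|}{|\zeta-z|},
\]
so that $|C_\gamma u|\le W\max_\gamma|u|$. The function $W$ is continuous off $\partial V$. If $z$ has distance $\delta$ from the line or circle carrying an edge, that edge contributes $O(1+|\log\delta|)$ to $W(z)$. Hence $W^p$ is locally integrable in $\C$.

The argument for the first lemma is taken from \cite[Section 3]{MT}.

\begin{lemma}\label{orbit}
Let $\om$ be a Carath\'eodory domain with $0\in\om$ and $\Gamma\cap\om=\emptyset$. If $U\subset A^p(\om)$ is non-empty and open and $u\in C(\Gamma)$, then $C_\Gamma u\in T^n(U)$ for all large $n$.
\end{lemma}

\begin{proof}
Put $f_n:=C_\Gamma(\zeta^nu)$. As $|\zeta|=r\le1$ on $\Gamma$, we have $|f_n|\le W\max_\Gamma|u|$, and the Riemann--Lebesgue lemma gives $f_n\to0$ pointwise in $\om$. So $f_n\to0$ in $A^p(\om)$ by dominated convergence. The shift $T$ multiplies the kernel $1/(\zeta-z)$ by $1/\zeta$, whence $T^nf_n=C_\Gamma u$. Choose a polynomial $f\in U$. For large $n$ we have $f+f_n\in U$ and $T^n(f+f_n)=C_\Gamma u$.
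\end{proof}

It remains to approximate by the functions $C_\Gamma u$. We do so by making the integrand in Cauchy's formula small on the unwanted part of the contour, which is the idea behind Carleman's formulas (see \cite{Ai}).

\begin{lemma}\label{dense}
Let $K\subset\C$ be a compact set with connected complement which misses the interior of $V$. If $g$ is holomorphic near $K$ and $\varepsilon>0$, then there is $u\in C(\Gamma)$ with
\[
|g-C_\Gamma u|\le\varepsilon\,(1+W)\qquad\text{on }K\setminus V.
\]
\end{lemma}

\begin{proof}
Fix an interior point $w$ of $V$. Apply Runge's theorem to $(z-w)g(z)$ and divide by $z-w$. This gives a rational function $g_0$, vanishing at $\infty$ and with no pole other than $w$, such that $|g-g_0|\le\varepsilon$ on $K$. Runge's theorem also gives a polynomial $P$ with $|P-g_0|\le\varepsilon$ on the arc $\sigma$. Put $u:=P-g_0$. For $z\notin V$, Cauchy's theorem for $P$ and Cauchy's formula for $g_0$ in the exterior of $V$ yield
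\[
g_0(z)=\frac1{2\pi i}\int_{\partial V}\frac{P(\zeta)-g_0(\zeta)}{\zeta-z}\,d\zeta=C_\Gamma u(z)+C_\sigma u(z).
\]
Since $|C_\sigma u|\le\varepsilon W$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shift}]
(i) Let $V$ be a sector disjoint from $\om$. Apply Lemma \ref{dense} with $K=\overline\om$ and $g$ a polynomial. Since $1+W\in L^p(\om)$, the functions $C_\Gamma u$ are dense in $A^p(\om)$. By Lemma \ref{orbit}, $T$ is mixing.

We check that a sector exists in the two special cases. Every point outside $\om$ is a limit of points outside $\overline\om$. So, if $\DD\not\subset\om$, the open set $\DD\setminus\overline\om$ is non-empty and contains a sector. Now let $\om\supset\DD$ be a Jordan domain and $A\subset\T\setminus\om$ an open arc. Then $A$ is an open subarc of the Jordan curve $\partial\om$, so a small disc $\Delta$ centred on $A$ satisfies $\Delta\cap\partial\om=\Delta\cap\T$. The connected set $\Delta\setminus\overline\DD$ misses $\partial\om$ and contains points outside $\overline\om$. Thus $\Delta\setminus\DD$ is disjoint from $\om$, and it contains a sector with $r=1$.

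(ii) Let $\Gamma\subset\T\setminus\om$ be a closed arc. As $\om$ is simply connected, it is exhausted by compact sets $K$ with connected complement. Each such $K$ misses a thin sector with inner edge $\Gamma$, and the corresponding $W$ is bounded on $K$. By Lemma \ref{dense}, the functions $C_\Gamma u$ are dense in $H(\om)$. Again Lemma \ref{orbit} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dirichlet}]
We argue as in \cite{BM}, with (ii) in place of mixing. Let $\Lambda\subset\N$ be infinite with $z^n\to1$ uniformly on $E$ along $\Lambda$. By Theorem \ref{shift}(ii) and Lemma \ref{Baire}, for comeagre many $f\in A^p(\om)$ every element of $H(\om)$ is the limit of a subsequence of $(T^nf)_{n\in\Lambda}$. Take such an $f$ and a polynomial $h$, and let $T^{n_j}f\to f-h$ with $n_j\in\Lambda$. By \eqref{iterates},
\[
s_{n_j-1}f=f-z^{n_j}T^{n_j}f\to h\qquad\text{uniformly on }E.
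\]
The subsequential limits of $(s_nf)$ form a closed subset of $C(E)$. Since $E\ne\T$, Runge's theorem applies to $1/z$ on $E$, so the polynomials are dense in $C(E)$. The theorem follows.
\end{proof}

\begin{remark}
Corollary 1.5 of \cite{BM}, on subsequences of $(s_nf)$ tending to $f$, does not depend on mixing either. Let $\om$ be any Carath\'eodory domain containing $0$, and let $\Lambda$ be infinite. For each $k$, the set of $f\in A^p(\om)$ with $\|s_nf-f\|_p<1/k$ for some $n\in\Lambda$, $n\ge k$, is open and contains all polynomials. So, for comeagre many $f$, a subsequence of $(s_nf)_{n\in\Lambda}$ tends to $f$ in $A^p(\om)$, and therefore also locally uniformly in $\om$.
\end{remark}

The rest of the section concerns the counterexample and is not needed for the theorems. The exterior of $\om$ will approach $\T$ only through a zigzag channel. We use two facts about a conformal map $\varphi$ of $\DD$ onto a bounded domain $G$. The first is Koebe's estimate $|\varphi'(w)|\ge|\varphi'(0)|(1-|w|)/8$. The second is that the prime ends of $G$ correspond to the points of $\T$, the impression being the full cluster set of $\varphi$ and the principal points forming its radial cluster set (see \cite[Theorems 1.3, 2.15 and 2.16]{Po}).

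\begin{proof}[Proof of Proposition \ref{counter}]
\emph{The domain.} Let $r_k:=1-1/k$ for $k\ge2$. Remove from $\DD$ the segments $(-1,-1/2]$ and $[1/2,1)$ and the arcs
\[
\{r_ke^{it}:0\le t\le2\pi/3\}\quad(k\text{ even}),\qquad
\{r_ke^{it}:\pi/3\le t\le\pi\}\quad(k\text{ odd}).
\]
What remains is a simply connected domain $G$ which contains $0$ and is dense in $\overline\DD$. For $\pi/3<\theta<2\pi/3$, the crosscuts $\{\rho e^{i\theta}:r_k<\rho<r_{k+1}\}$, $k$ even, form a null-chain converging to $e^{i\theta}$. All these chains define the same prime end, whose impression is the closed upper half of $\T$. Let $\varphi:\DD\to G$ be conformal, with $\varphi(0)=0$ and with $1$ corresponding to this prime end. Put $\psi:=1/\varphi$.

Let $S$ be the closed triangle with vertices $1$ and $(-1\pm i)/4$, and let $S^\circ$ be its interior. The cluster set $B$ of $\psi$ at $1$ along $S$ contains an arc and lies in the closed lower half of $\T$. Define
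\[
K:=\psi(S\setminus\{1\})\cup B,\qquad \om:=\C_\infty\setminus K.
\]
The set $K$ is the closure of the domain $\psi(S^\circ)$, which contains $\infty$. So $K$ is connected, and $\om$ is open and bounded. Moreover, $\DD\cup\{i\}\subset\om$ and $\T\setminus\om=B$.

Since $\psi(\DD)$ is dense in $\{|z|\ge1\}$, the connected set $\psi(\DD\setminus S)$ is a dense subset of $\om\setminus\DD$. Thus $\om\setminus\DD$ is connected. It shares the point $i$ with the connected set $\DD\cup\{i\}$, so $\om$ is a domain, and it is simply connected because $K$ is connected. Both $B$ and $\psi(\partial S\setminus\{1\})$ lie in $\overline\om$. Hence $\C_\infty\setminus\overline\om=\psi(S^\circ)$ and $\partial\om=\partial\psi(S^\circ)$. This shows that $\om$ is a Carath\'eodory domain and that $\C\setminus\overline\om$ is connected.

\emph{The obstruction.} Let $S_1$ be the larger closed triangle with vertices $1$ and $(-1\pm i)/2$. Its boundary meets $S\cup\T$ only at $1$, and at a positive angle. So there is $\delta>0$ with
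\[
\dist(w,S\cup\T)\ge2\delta|1-w|\qquad(w\in\partial S_1).
\]
For $w\in\partial S_1\setminus\{1\}$, the disc with centre $w$ and radius $\delta|1-w|$ lies in $\DD\setminus S$. On this disc Koebe's estimate gives $|\psi'|\ge|\varphi'|\ge\delta|\varphi'(0)||1-w|/8$. For $f\in A^p(\om)$ we have
\[
\int_{\DD\setminus S}|f\circ\psi|\,|\psi'|^2\,d\lambda_2\le\int_\om|f|\,d\lambda_2 .
\]
The mean value property of $f\circ\psi$ and H\"older's inequality therefore yield
\begin{equation}\label{growth}
|1-w|^4\,|f(\psi(w))|\le c\,\|f\|_p\qquad(w\in\partial S_1\setminus\{1\}),
\end{equation}
with $c$ independent of $f$ and $w$. Consequently,
\[
\Phi(f):=\frac1{2\pi i}\int_{\partial S_1}f(\psi(w))\,(1-w)^4\,\frac{dw}{w}
\]
is a continuous functional on $A^p(\om)$, and $\Phi(1)=1$.

If $f$ has Taylor coefficients $a_\nu$, then \eqref{iterates} gives
\[
(T^nf)\circ\psi=\varphi^n\cdot(f\circ\psi)-\sum_{\nu=0}^{n-1}a_\nu\varphi^{n-\nu}\qquad\text{on }\DD\setminus S.
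\]
For $k\ge1$ the function $\varphi(w)^k(1-w)^4/w$ is holomorphic in $\DD$ and extends continuously to $S_1$, so its integral over $\partial S_1$ vanishes. Hence
\[
\Phi(T^nf)=\frac1{2\pi i}\int_{\partial S_1}\varphi(w)^n f(\psi(w))\,(1-w)^4\,\frac{dw}{w}.
\]
By \eqref{growth} and $|\varphi|<1$, we obtain $|\Phi(T^nf)|\le c'\|f\|_p$ with $c'$ independent of $n$ and $f$. No iterate of the open unit ball meets the non-empty open set $\{g:|\Phi(g)|>c'\}$, so $T$ is not topologically transitive.
\end{proof}

\end{document}
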